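\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\Do}{\mathsf D_{\mathrm o}}
\newcommand{\LL}{\mathsf L}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Large Davenport Constant of $p$-Groups]{The Large Davenport Constant:\\ An Olson-Type Theorem for All Finite $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. Its small Davenport constant $\dd(G)$ is the greatest length of a sequence with no nontrivial product-one subsequence, and its large Davenport constant $\DD(G)$ is the greatest length of a minimal product-one sequence. For an abelian $p$-group, Olson proved in 1969 that $\DD(G)$ equals the Loewy length $\LL(G)$ of $\F_p[G]$. We show that every finite $p$-group satisfies $\DD(G)\leq 2\LL(G)-\LL(G/G')\leq 2\exp(G)(\log_p|G|)^2$. The first inequality is Olson's when $G$ is abelian, and both are attained up to an absolute constant by families of non-abelian groups. We determine the order of magnitude of $\DD(G)$ for the Sylow $p$-subgroups of the symmetric groups $S_{p^k}$ and, in fixed characteristic, for the unitriangular groups. We also show that, for any $p$-group, each of $\dd(G)+1$, $\DD(G)$ and the Noether number in characteristic zero is at most the cube of any other.
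\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a finite group. A sequence over $G$ is a finite multiset of its elements, and it is called product-one if some ordering of its terms multiplies to $1$. The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a sequence having no nontrivial product-one subsequence. The \emph{large Davenport constant} $\DD(G)$ is the greatest length of a product-one sequence that does not split into two nontrivial product-one sequences. One always has $\dd(G)+1\leq\DD(G)$, with equality for abelian groups.

Much of the abelian theory rests on a theorem of Olson \cite{Ol69}, found independently by Kruyswijk. For a finite $p$-group $G$, the \emph{Loewy length} $\LL(G)$ is the least $k$ for which the $k$-th power of the augmentation ideal of $\F_p[G]$ is zero. The theorem says that $\DD(G)=\LL(G)$ when $G$ is abelian. Dimitrov \cite{Di04} observed that Olson's argument gives $\dd(G)+1\leq \LL(G)$ for all $p$-groups. This does not bound $\DD(G)$, because the complement of a product-one subsequence in a product-one sequence need not be product-one.

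For non-abelian groups, $\DD(G)$ was introduced by Geroldinger and Grynkiewicz \cite{GG13}, who computed it when $G$ has a cyclic subgroup of index $2$. Grynkiewicz \cite{Gr13} then proved that $\DD(G)\leq\dd(G)+2|G'|-1$, and that $\DD(G)\leq 2|G|/p$ if $G$ is non-cyclic and $p$ is the least prime divisor of $|G|$. These estimates are linear in $|G'|$ or $|G|$. In contrast, Olson's value is logarithmic in $|G|$ when the exponent is bounded.

One motivation in \cite{GG13} came from Invariant Theory. The \emph{Noether number} $\beta(G)$ is the least $d$ such that the invariant ring of every representation of $G$ is generated in degrees at most $d$. Throughout this paper it is taken in characteristic zero. It was conjectured in \cite{GG13} that $\dd(G)+1\leq\beta(G)\leq\DD(G)$. Cziszter, Domokos and Sz\"oll\H osi \cite{CDS18} found that the second inequality fails for the Heisenberg group of order $27$, which leaves the question of how far apart the three constants can be. Upper bounds for the Noether number of a $p$-group in terms of its order are given in \cite{Cz19, HMP19}.

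Our main result extends Olson's upper bound to the large Davenport constant of every $p$-group.

\begin{theorem}\label{thm-main}
Let $G$ be a nontrivial finite $p$-group with commutator subgroup $G'$. Then
\[
\DD(G)\leq 2\LL(G)-\LL(G/G')\leq 2\exp(G)\,(\log_p|G|)^2 .
\]
\end{theorem}

The middle term is explicit, by Jennings' formula (Theorem \ref{thm-jennings}). It is also of the right size for groups far from abelian. The next theorem shows this for the two standard families in which all finite $p$-groups embed, and it shows that the conjectured inequality $\beta(G)\leq\DD(G)$ holds there up to a constant factor. Its last item shows that the right-hand bound in Theorem \ref{thm-main} is attained up to an absolute constant.

\begin{theorem}\label{thm-sharp}
Let $p$ be a prime.
\begin{enumerate}
\item If $G$ is a Sylow $p$-subgroup of the symmetric group of degree $p^k$, where $k\geq 2$, then
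\[
\tfrac19\,p^{2k-1}\leq\DD(G)\leq 2p^{2k-1}\quad\mbox{and}\quad\beta(G)\leq 9\,\DD(G).
\]
\item If $G=\UT_n(p^f)$ is the group of upper unitriangular $n\times n$ matrices over $\F_{p^f}$, where $n\geq 2p$, then
\[
\tfrac1{72p}(p-1)fn^3\leq\DD(G)\leq(p-1)fn^3\quad\mbox{and}\quad\beta(G)\leq 36p\,\DD(G).
\]
\item If $p$ is odd, then there is a group $G$ of exponent $p$ and order $p^p$ with
\[
\tfrac1{14}\,p^3\leq\DD(G)\leq 2p^3 .
\]
\end{enumerate}
\end{theorem}

For general $p$-groups, the three constants of the conjecture turn out to be polynomially equivalent, uniformly in the prime and the nilpotency class.

\begin{theorem}\label{thm-cube}
Let $G$ be a finite $p$-group. Then each of the numbers $\dd(G)+1$, $\beta(G)$ and $\DD(G)$ is at most the cube of any other.
\end{theorem}

We have not been able to decide whether $\beta(G)/\DD(G)$ is bounded, even over $p$-groups, and we do not claim that the exponent $3$ is optimal. Our method gives a quasi-polynomial bound for $\DD(G)$ in terms of $\dd(G)$ for all solvable groups (Corollary \ref{cor-solvable}), but we prove no such bound for non-solvable groups.

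Section \ref{sec-notation} fixes the notation. In Section \ref{sec-upper}, we bound $\DD(G)$ for every finite group by an ordered Davenport constant of a subgroup of $G\times G$. Section \ref{sec-jennings} recalls Jennings' theory and derives from it an estimate for the Noether number. Section \ref{sec-p} constructs long minimal product-one sequences over wreath products and proves the three theorems.

\section{Notation and Preliminaries}\label{sec-notation}

For integers $a$ and $b$, we put $[a,b]=\{x\in\Z:\;a\leq x\leq b\}$. All groups are finite. We write $C_n$ for a cyclic group of order $n$, \ $\gamma_i(G)$ for the terms of the lower central series of $G$, and $\mathsf e(G)$ for the largest order of an element of $G$. For a $p$-group, $\mathsf e(G)=\exp(G)$. If $H$ is a group, then $H^m$ is the subgroup generated by its $m$-th powers, except that $C_m^s$ denotes a direct power. Logarithms without a base are natural.

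\subsection*{Sequences}
We follow the notation of \cite{GG13}. A sequence of length $|S|=\ell$ is written $S=g_1\bdot\ldots\bdot g_\ell$, and $\pi(S)\subset G$ is the set of products of its terms in all possible orders. Thus $S$ is product-one if $1\in\pi(S)$. An \emph{atom} is a nontrivial product-one sequence that cannot be written as $V\bdot W$ with $V$ and $W$ both nontrivial and product-one. An atom over a subgroup $H\leq G$ is an atom over $G$, whence $\DD(H)\leq\DD(G)$.

\subsection*{Ordered Sequences}
An \emph{ordered sequence} is a word in the elements of $G$. Its subsequences inherit its order, but they need not consist of consecutive terms. Products of ordered sequences are always taken in the given order. The \emph{ordered Davenport constant} $\Do(G)$ is the least $\ell$ such that every ordered sequence of length $\ell$ over $G$ has a nontrivial subsequence with product $1$ (see \cite{Di04}). It does not increase on passing to a subgroup, and it equals $\DD(G)$ when $G$ is abelian.

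\subsection*{Basic Lemmas}
The first lemma produces atoms from words that cannot be shortened. The same principle is behind the comparison of $\DD(G)$ with the directed Cayley diameter in \cite{ACDS24}.

\begin{lemma}\label{lem-geodesic}
Let $S$ be a sequence over $G$ and let $z\in\pi(S)$. If $z\notin\pi(T)$ for every proper subsequence $T$ of $S$, then $\DD(G)\geq|S|+1$.
\end{lemma}

\begin{proof}
The sequence $S\bdot z^{-1}$ is product-one. Suppose it splits into two nontrivial product-one sequences. One of them has the form $T\bdot z^{-1}$ with $T$ a proper subsequence of $S$. A cyclic shift of a word with product $1$ again has product $1$, so we may order $T\bdot z^{-1}$ to have product $1$ and last term $z^{-1}$. Then $z\in\pi(T)$, contrary to hypothesis. Hence $S\bdot z^{-1}$ is an atom.
\end{proof}

The second lemma collects known lower bounds.

\begin{lemma}\label{lem-lower}
Let $G$ be a solvable group of order $p_1\cdots p_N$, with the $p_i$ prime, and let $x$ be any of $\dd(G)+1$, $\beta(G)$ and $\DD(G)$. Then
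\[
x\geq\mathsf e(G)\quad\mbox{and}\quad x-1\geq\sum_{i=1}^N(p_i-1).
\]
\end{lemma}

\begin{proof}
Let $H\lhd G$. Take sequences over $H$ and over $G/H$ with no nontrivial product-one subsequence, and join the first to a lift of the second. The result has no such subsequence either, so $\dd(G)\geq\dd(H)+\dd(G/H)$. Since $\dd(C_n)=n-1$ and $\dd$ is monotone on subgroups, both claims follow for $\dd(G)+1$, and hence for $\DD(G)$.

The same reasoning applies to $\beta(G)$. Indeed, $\beta(C_n)=n$ and $\beta$ is monotone on subgroups \cite{Sc91}, while $\beta(G)\geq\beta(H)+\beta(G/H)-1$ for $H\lhd G$ by \cite{CD19}.
\end{proof}

\section{General Upper Bounds}\label{sec-upper}

To split a product-one sequence, we must control a subsequence and its complement together. The complement is also governed by a product over the selected positions, once each term is inverted and conjugated by the product of its predecessors. The two conditions therefore become a single condition in $G\times G$.

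\begin{theorem}\label{thm-doubling}
Let $G$ be a finite group and let
\[
\widetilde G=\{(x,y)\in G\times G:\;xy\in G'\}.
\]
Then $\widetilde G$ is a subgroup of $G\times G$, and $\DD(G)\leq\Do(\widetilde G)$.
\end{theorem}

\begin{proof}
The set $\widetilde G$ is the kernel of the homomorphism $G\times G\to G/G'$ given by $(x,y)\mapsto xyG'$.

Let $U=g_1\bdot\ldots\bdot g_\ell$ be a product-one sequence with $\ell>\Do(\widetilde G)$, indexed so that $g_1\cdots g_\ell=1$. We must show that $U$ is not an atom. Put $u_i=g_1\cdots g_i$, so that $u_0=u_\ell=1$, and put
\[
x_i=u_{i-1}u_i^{-1}=u_{i-1}g_i^{-1}u_{i-1}^{-1}\quad\mbox{for } i\in[1,\ell].
\]
Then $(x_i,g_i)\in\widetilde G$. Apply the definition of $\Do(\widetilde G)$ to the first $\ell-1$ of these pairs. We obtain indices $1\leq i_1<\ldots<i_k\leq\ell-1$, with $k\geq1$, such that
\[
x_{i_1}\cdots x_{i_k}=1\quad\mbox{and}\quad g_{i_1}\cdots g_{i_k}=1 .
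\]
Thus $V=g_{i_1}\bdot\ldots\bdot g_{i_k}$ is product-one. The remaining terms of $U$, in their original order, have product
\[
u_{i_1-1}\,(u_{i_1}^{-1}u_{i_2-1})\cdots(u_{i_{k-1}}^{-1}u_{i_k-1})\,(u_{i_k}^{-1}u_\ell)=x_{i_1}\cdots x_{i_k}u_\ell=1 .
\]
They form a product-one sequence $W$, which is nontrivial because it contains the term $g_\ell$. So $U=V\bdot W$ is not an atom.
\end{proof}

If $G$ is abelian, then $\widetilde G\cong G$ and Theorem \ref{thm-doubling} is an equality. In general, its advantage is that $\Do$ behaves well under arbitrary extensions. The corresponding bound for $\DD$ in \cite[Theorem 3.3]{GG13} requires the normal subgroup to meet $G'$ trivially.

\begin{lemma}\label{lem-ext}
If $H\lhd G$, then $\Do(G)\leq\Do(H)\,\Do(G/H)$.
\end{lemma}

\begin{proof}
Cut an ordered sequence of length $\Do(H)\Do(G/H)$ into $\Do(H)$ consecutive blocks of length $\Do(G/H)$. In each block, choose a nontrivial subsequence with product in $H$. Now apply the definition of $\Do(H)$ to the ordered sequence of these products.
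\end{proof}

\begin{corollary}\label{cor-solvable}
Let $G$ be a nontrivial solvable group of derived length $\delta$, and let $x=\dd(G)+1$. Then
\[
\DD(G)\leq\big(\mathsf e(G)(1+2\log|G|)\big)^{\delta}\leq(2x^2)^{3\log_2x+9}.
\]
\end{corollary}

\begin{proof}
Every abelian group $A$ satisfies $\DD(A)\leq\exp(A)(1+\log|A|)$ by \cite{EK69}. Each of the $\delta$ factors in the derived series of $G\times G$ has exponent at most $\mathsf e(G)$ and order at most $|G|^2$. So the first inequality follows from Theorem \ref{thm-doubling} and Lemma \ref{lem-ext}.

Lemma \ref{lem-lower} gives $\mathsf e(G)\leq x$ and $\log_2|G|\leq x-1$. Finally, a solvable group of composition length $N$ has $\delta\leq3\log_2N+9$ by \cite{Gl89}, and $N\leq\log_2|G|$.
\end{proof}

\section{Some Tools from Jennings' Theory}\label{sec-jennings}

In this section, $G$ is a group of order $p^N$ with $N\geq1$, and $I$ is the augmentation ideal of $\F_p[G]$. The \emph{dimension subgroups} of $G$ are
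\[
G_k=\{g\in G:\;g-1\in I^k\}\quad\mbox{for } k\geq1.
\]
The following is due to Jennings \cite{Je41}, with the closed formula in Item 1 due to Lazard. See also \cite[Chapters 11 and 12]{DDMS}.

\begin{theorem}\label{thm-jennings}
For all $k,l\geq1$, the following hold.
\begin{enumerate}
\item $G_k=\prod_{ip^j\geq k}\gamma_i(G)^{p^j}$.
\item $[G_k,G_l]\leq G_{k+l}$ and $G_k^p\leq G_{pk}$. In particular, $G_k/G_{k+1}$ is elementary abelian.
\item $\LL(G)=1+(p-1)\sum_{i\geq1}i\log_p|G_i/G_{i+1}|=1+(p-1)\sum_{i\geq1}\log_p|G_i|$.
\end{enumerate}
\end{theorem}

Let $w(G)$ be the largest $k$ with $G_k\neq\{1\}$. Item 3 gives
\begin{equation}\label{eq-Lw}
1+(p-1)w(G)\leq\LL(G)\leq1+(p-1)w(G)N .
\end{equation}
If $\gamma_i(G)^{p^j}\neq\{1\}$, then $i\leq N$ and $p^j\leq\exp(G)/p$. So Item 1 gives
\begin{equation}\label{eq-w}
w(G)\leq N\exp(G)/p .
\end{equation}
Next, suppose $G$ embeds in $\GL_n(p^f)$. Then it embeds in $\UT_n(p^f)$, and the induced algebra homomorphism sends $I$ to strictly upper triangular matrices. It therefore sends $I^n$ to zero. Hence
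\begin{equation}\label{eq-linear}
w(G)\leq n-1\quad\mbox{if $G$ embeds in }\GL_n(p^f).
\end{equation}

We need Olson's group algebra argument in the form given by Dimitrov \cite{Di04}.

\begin{lemma}\label{lem-dimitrov}
$\Do(G)\leq\LL(G)$.
\end{lemma}

\begin{proof}
Let $\ell=\LL(G)$ and $g_1,\ldots,g_\ell\in G$. Then $(1-g_1)\cdots(1-g_\ell)=0$ in $\F_p[G]$. If no nontrivial subsequence had product $1$ in the given order, then the coefficient of the identity in this product would be $1$.
\end{proof}

To compare $\DD(G)$ with the Noether number, we use a version of Jennings' theory over $\Z$. The device of giving the prime $p$ a weight of its own goes back to Lazard \cite{La65}.

\begin{lemma}\label{lem-integral}
Let $J$ be the augmentation ideal of $\Z[G]$, let $L=\LL(G)$ and let $\lambda=(p-1)w(G)$. Then $J^{L+j\lambda}\subset p^{j}\Z[G]$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For $k\geq0$, let $E_k$ be the $\Z$-span of all products
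\begin{equation}\label{eq-span}
p^a(x_1-1)\cdots(x_s-1),\quad\mbox{where } a,s\geq0,\ \ x_i\in G_{k_i},\ \ a\lambda+k_1+\ldots+k_s\geq k .
\end{equation}
Then $E_0=\Z[G]$, \ $J\subset E_1$, \ $E_kE_l\subset E_{k+l}$ and $pE_k\subset E_{k+1}$. Thus $\mathcal E=\bigoplus_{k\geq0}E_k/E_{k+1}$ is a graded $\F_p$-algebra. Let $\varpi\in\mathcal E$ be the class of $p$ in degree $\lambda$. It is central.

Choose $g_1,\ldots,g_N\in G$ and integers $w_1,\ldots,w_N$ so that, for each $k$, the $g_i$ with $w_i=k$ represent a basis of $G_k/G_{k+1}$. Let $\xi_i\in\mathcal E$ be the class of $g_i-1$ in degree $w_i$. The identity $xy-1=(x-1)+(y-1)+(x-1)(y-1)$ shows that $x\mapsto x-1$ induces a homomorphism $G_k/G_{k+1}\to E_k/E_{k+1}$. So, for $x\in G_k$, the class of $x-1$ in degree $k$ is a linear combination of the $\xi_i$. In particular, $\varpi$ and the $\xi_i$ generate $\mathcal E$.

Consider the identities
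\[
xy-yx=yx\,(x^{-1}y^{-1}xy-1)\quad\mbox{and}\quad(x-1)^p=(x^p-1)-\sum_{r=1}^{p-1}\binom pr(x-1)^r .
\]
By Theorem \ref{thm-jennings}.2, the first shows that $\xi_i\xi_j-\xi_j\xi_i$ is a linear combination of $\xi_1,\ldots,\xi_N$. Since $\lambda+w_i\geq pw_i$, the second shows that $\xi_i^p$ is a linear combination of $\xi_1,\ldots,\xi_N$ and $\varpi\xi_i$. Hence, modulo $\F_p[\varpi]$-combinations of shorter words in the $\xi_i$, we may reorder any word, and we may discard any word containing some $\xi_i^p$. By induction on the length of a word, $\mathcal E$ is spanned over $\F_p[\varpi]$ by the monomials $\xi_1^{a_1}\cdots\xi_N^{a_N}$ with all $a_i\in[0,p-1]$. By Theorem \ref{thm-jennings}.3, these have degree at most $L-1$.

Now let $k\geq L$, and note that $k>\lambda$ by \eqref{eq-Lw}. Every element of $\mathcal E$ of degree $k$ is a multiple of $\varpi$, which means that $E_k=pE_{k-\lambda}+E_{k+1}$. Iterating gives
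\[
E_k=pE_{k-\lambda}+E_m\quad\mbox{for all } m\geq k .
\]
A nonzero product \eqref{eq-span} spanning $E_m$ has $a\lambda+s\,w(G)\geq m$. Since $J^L\subset p\Z[G]$, it is divisible by $p^{a+\lfloor s/L\rfloor}$. For large $m$, we therefore have $E_m\subset p^{k+1}\Z[G]\subset pE_{k-\lambda}$. Thus $E_k=pE_{k-\lambda}$ for all $k\geq L$, and so $J^{L+j\lambda}\subset E_{L+j\lambda}=p^jE_L$.
\end{proof}

The averaging identity in the next proof is of the kind used in the Fleischmann--Fogarty--Benson proof of Noether's bound (see \cite{Fo01}). Here the averaged products do not vanish. Instead, iteration makes them arbitrarily divisible by $p$.

\begin{lemma}\label{lem-noether}
$\beta(G)\leq1+(p-1)w(G)N$.
\end{lemma}

\begin{proof}
In characteristic zero, every representation is a direct summand of a sum of regular representations, and these are defined over $\Q$. So it suffices to treat $R=\Q[V]$ for a $\Q G$-module $V$. Let $\mathfrak h\subset R$ be the ideal generated by the homogeneous invariants of positive degree. Keep the notation of Lemma \ref{lem-integral}, and put $d=\lambda N+1$.

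We show that $\mathfrak h$ contains $R_d$, the space of forms of degree $d$. Then $\mathfrak h$ is generated by invariants of degree at most $d$, and these generate the algebra $R^G$ by Hilbert's argument with the Reynolds operator.

Let $f_1,\ldots,f_d$ be linear forms. Expanding the product gives
\[
\sum_{g\in G}\prod_{i=1}^d(f_i-gf_i)=\sum_{X\subset[1,d]}(-1)^{|X|}\Big(\prod_{i\notin X}f_i\Big)\sum_{g\in G}g\Big(\prod_{i\in X}f_i\Big)\equiv p^Nf_1\cdots f_d\pmod{\mathfrak h}.
\]
This holds for arbitrary linear forms, so we may apply it again to each summand on the left. After $k$ steps, we obtain
\begin{equation}\label{eq-iterate}
p^{Nk}f_1\cdots f_d\equiv\sum_{h_1,\ldots,h_k\in G}\ \prod_{i=1}^d\big((1-h_k)\cdots(1-h_1)f_i\big)\pmod{\mathfrak h}.
\end{equation}
Let $\Lambda$ be the additive subgroup of the $\Q$-vector space $R_d/(\mathfrak h\cap R_d)$ generated by the classes of the products $(y_1f_1)\cdots(y_df_d)$ with $y_1,\ldots,y_d\in G$. It is finitely generated and torsion-free.

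Take $k=L+j\lambda$. By Lemma \ref{lem-integral}, the class of the right side of \eqref{eq-iterate} lies in $p^{jd}\Lambda$. So the class of $f_1\cdots f_d$ lies in $p^{jd-Nk}\Lambda=p^{\,j-NL}\Lambda$. As $j$ is arbitrary, this class is zero. Such products span $R_d$, which completes the proof.
\end{proof}

\section{Groups of Prime Power Order}\label{sec-p}

We begin with the lower bounds. Let $m,n\geq2$ and $s\geq1$. We write the wreath product $C_m^s\wr C_n$ as $A\rtimes\langle\tau\rangle$. Here $A$ is the group of functions $[1,s]\times\Z/n\Z\to\Z/m\Z$, the element $\tau$ has order $n$, and conjugation by $\tau$ sends the indicator function of $(j,x)$ to that of $(j,x+1)$. For $a\in A$, let $\|a\|$ be the sum of the values of $a$, each taken as an integer in $[0,m-1]$.

The construction below uses generators that raise one value of a function and then move half way round the cycle $\Z/n\Z$. All the values to be raised lie on one half of the cycle, so each such step must be followed, on average, by about $n/2$ copies of $\tau$.

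\begin{lemma}\label{lem-wreath}
Let $h=\lfloor n/2\rfloor$, let $v\in[1,m-1]$, and let $c\in A$ be the function equal to $v$ on $[1,s]\times[0,h-1]$ and to $0$ elsewhere. Let $Z\leq A$ be a normal subgroup of $C_m^s\wr C_n$ such that $\|a\|>\|c\|$ for all $a\in c+Z$ with $a\neq c$. Then
\[
\DD\big((C_m^s\wr C_n)/Z\big)\geq sv\lfloor n^2/4\rfloor .
\]
In particular, $\DD(C_m^s\wr C_n)\geq\frac29s(m-1)n^2$.
\end{lemma}

\begin{proof}
Let $a_j\in A$ be the indicator function of $(j,0)$, let $b_j=a_j\tau^h$, and let $M=\|c\|=svh$. We consider ordered sequences with terms from $\{b_1,\ldots,b_s,\tau\}$, and we call the terms other than $\tau$ the \emph{$b$-terms}. The \emph{position} of a $b$-term is the residue $x\in[0,n-1]$ for which the product of the preceding terms lies in $A\tau^x$. The product of the whole sequence is $a\tau^y$ for some $y$, where $a(j,x)$ counts, modulo $m$, the terms $b_j$ having position $x$. In particular, there are at least $\|a\|$ $b$-terms.

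Call such an ordered sequence \emph{admissible} if it has at most $M$ $b$-terms and $a\in c+Z$. Admissible sequences exist, since copies of $\tau$ can be inserted to give each $b$-term any desired position. For an admissible sequence we have $\|a\|\leq M=\|c\|$, so the hypothesis on $Z$ forces $a=c$. Consequently it has exactly $M$ $b$-terms, and their positions $x_1,\ldots,x_M$, listed in order of occurrence, all lie in $[0,h-1]$.

Let $k_0$ be the number of terms $\tau$ before the first $b$-term, and let $k_i$ be the number between the $i$-th and the $(i+1)$-th. Then $k_0\geq x_1$. For $i\in[1,M-1]$, we have
\[
h+k_i\equiv x_{i+1}-x_i\pmod n\quad\mbox{and}\quad h+k_i\geq h>x_{i+1}-x_i ,
\]
whence $k_i\geq n-h+x_{i+1}-x_i$. Summing, we see that every admissible sequence has at least $(M-1)(n-h)$ terms equal to $\tau$.

Choose an admissible sequence of least length. Let $S$ be its image over $(C_m^s\wr C_n)/Z$, and let $z$ be the image of its product. If $z\in\pi(T)$ for a proper subsequence $T$ of $S$, then lifting a suitable ordering of $T$ would give a shorter admissible sequence. So Lemma \ref{lem-geodesic} applies. Since $M+1\geq h+1\geq n-h$, it gives
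\[
\DD\big((C_m^s\wr C_n)/Z\big)\geq M+(M-1)(n-h)+1\geq M(n-h)=sv\lfloor n^2/4\rfloor .
\]
For the last assertion, take $Z$ trivial and $v=m-1$, and note that $\lfloor n^2/4\rfloor\geq\frac29n^2$ for $n\geq2$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
The group $\widetilde G$ of Theorem \ref{thm-doubling} is a $p$-group. So that theorem and Lemma \ref{lem-dimitrov} give
\[
\DD(G)\leq\Do(\widetilde G)\leq\LL(\widetilde G).
\]
By Theorem \ref{thm-jennings}.1, we have $(\widetilde G)_k\leq\widetilde G\cap(G_k\times G_k)$, and the image of $G_k$ in $G/G'$ is $(G/G')_k$. Thus $\widetilde G\cap(G_k\times G_k)$ is the kernel of the surjective homomorphism $G_k\times G_k\to(G/G')_k$ given by $(x,y)\mapsto xyG'$. It follows that
\[
\log_p|(\widetilde G)_k|\leq2\log_p|G_k|-\log_p|(G/G')_k|\quad\mbox{for all } k\geq1.
\]
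Summing over $k$ and using Theorem \ref{thm-jennings}.3, we obtain $\LL(\widetilde G)\leq2\LL(G)-\LL(G/G')$. This proves the first inequality.

For the second, let $|G|=p^N$. Then \eqref{eq-Lw} and \eqref{eq-w} give
\[
2\LL(G)-\LL(G/G')\leq1+2(p-1)w(G)N\leq1+2\,\frac{p-1}{p}\exp(G)N^2\leq2\exp(G)N^2.\qedhere
\]
\end{proof}

For a nontrivial group $G$ of order $p^N$, put $B(G)=1+(p-1)w(G)N$. The last display and Lemma \ref{lem-noether} show that
\begin{equation}\label{eq-B}
\DD(G)\leq2B(G)-1\quad\mbox{and}\quad\beta(G)\leq B(G).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm-sharp}]
1. Let $n=p^{k-1}$. Then $G\cong\F_p^n\rtimes P$, where $P$ is a Sylow $p$-subgroup of $S_n$ acting by permuting coordinates, and $|G|=p^N$ with $(p-1)N=p^k-1$. The group $G$ acts faithfully on $\F_p^n$ by affine maps, so it embeds in $\GL_{n+1}(p)$. By \eqref{eq-linear}, we have $w(G)\leq n$, whence
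\[
B(G)\leq1+n(p^k-1)\leq p^{2k-1}.
\]
On the other hand, $P$ contains an $n$-cycle, so $G$ contains $C_p\wr C_n$. Lemma \ref{lem-wreath} gives
\[
\DD(G)\geq\tfrac29(p-1)n^2\geq\tfrac19p^{2k-1}.
\]
Item 1 now follows from \eqref{eq-B}.

2. Here $N=fn(n-1)/2$, and $w(G)\leq n-1$ by \eqref{eq-linear}. Hence $B(G)\leq\frac12(p-1)fn^3$.

Let $t$ be the largest power of $p$ with $t\leq n/2$, and let $u=\lfloor n/(2t)\rfloor$. Then $t\geq p$, \ $t>n/(2p)$ and $n/4\leq ut\leq n/2$. Let $C$ be the permutation matrix of size $ut$ of a product of $u$ disjoint $t$-cycles. The matrices
\[
\begin{pmatrix}C^i&X\\0&1\end{pmatrix},
\]
where $i\in\Z$ and $X$ is any $ut\times(n-ut)$ matrix over $\F_{p^f}$, form a $p$-subgroup of $\GL_n(p^f)$. It is isomorphic to $C_p^s\wr C_t$ with $s=fu(n-ut)$, and by Sylow's theorem it is conjugate to a subgroup of $G$. Lemma \ref{lem-wreath} gives
\[
\DD(G)\geq\tfrac29(p-1)f\,(n-ut)(ut)\,t\geq\tfrac29(p-1)f\cdot\frac n2\cdot\frac n4\cdot\frac n{2p}=\frac{(p-1)fn^3}{72p}.
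\]
Item 2 now follows from \eqref{eq-B}.

3. Take $m=n=p$ and $s=1$. Let $Z\leq A$ be the group of constant functions, and let $G=(C_p\wr C_p)/Z$. Then $|G|=p^p$. Elements of $A$ have order dividing $p$. For $a\in A$ and $i\in[1,p-1]$, the element $(a\tau^i)^p$ is the sum of all translates of $a$, which lies in $Z$. So $\exp(G)=p$, and Theorem \ref{thm-main} gives $\DD(G)\leq2p^3$.

We apply Lemma \ref{lem-wreath} with $v=h=(p-1)/2$, so that $\|c\|=h^2$. To check its hypothesis, let $r\in[1,p-1]$ be regarded as a constant function. If $r\leq h$, then $\|c+r\|=h^2+pr$. If $r>h$, then the $h+1$ points where $c$ vanishes already give $\|c+r\|\geq(h+1)^2$. In both cases $\|c+r\|>\|c\|$. Therefore
\[
\DD(G)\geq h\lfloor p^2/4\rfloor=\tfrac18(p-1)^2(p+1)\geq\tfrac1{14}p^3 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-cube}]
We may assume $|G|=p^N$ with $N\geq1$. Let $x$ be any of the three numbers. By Lemma \ref{lem-lower}, we have $\exp(G)\leq x$ and $(p-1)N\leq x-1$. Hence \eqref{eq-w} yields
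\[
B(G)-1\leq\frac{p-1}{p}\exp(G)N^2\leq\frac{x(x-1)^2}{p(p-1)}\leq\frac{x(x-1)^2}{2}.
\]
By \eqref{eq-B} and the inequality $\dd(G)+1\leq\DD(G)$, all three numbers are at most
\[
2B(G)-1\leq1+x(x-1)^2\leq x^3.\qedhere
\]
\end{proof}

\end{document}
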